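\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{warning}{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dst}{d_{\mathrm{st}}}
\newcommand{\dcw}{d_{\mathrm{cw}}}
\newcommand{\dstt}{d_{\mathrm{st}}^{\mathrm{top}}}
\newcommand{\dcwt}{d_{\mathrm{cw}}^{\mathrm{top}}}
\newcommand{\oG}{\overline{G}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Col}{Col}
\newcommand{\et}{\quad\text{and}\quad}

\begin{document}

\title[One stabilization, many finger moves]{One stabilization can be worth arbitrarily many finger moves}
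\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $1\leq m\leq n$, we construct two ribbon $2$-knots in $S^4$ with stabilization distance $m$ and Casson-Whitney distance $n$. In particular, there are $2$-knots that become isotopic after adding one $1$-handle to each, while a regular homotopy between them needs arbitrarily many finger moves. We find the same phenomenon for pairs of slice disks of a knot, where it persists after adding local $2$-knots. The constructions are smooth, and the lower bounds hold in the topological category.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The $4$-ball genus $g_4$ and the $4$-dimensional clasp number $c_4$ measure how far a knot is from being slice, the first in handles and the second in double points. Feller and Park found sums of torus knots with $c_4\geq 2g_4$, even topologically, and pointed out that their invariants see nothing beyond this rate of two double points per handle. They asked whether a single handle can be worth arbitrarily many double points~\cite[Question~1.6]{FP}; see~\cite{DS} for related results from gauge theory. In this article we answer the counterpart of their question one dimension up, where knots are replaced by knotted surfaces.

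Let $S$ and $S'$ be $2$-knots, that is, smoothly embedded oriented $2$-spheres in $S^4$. Their \emph{stabilization distance} $\dst(S,S')$ is the least $c$ such that attaching $c$ oriented $1$-handles to each of them yields isotopic surfaces. Their \emph{Casson-Whitney distance} $\dcw(S,S')$ is the least $c$ such that performing $c$ finger moves on each of them yields ambiently isotopic immersed spheres. Equivalently, $\dcw(S,S')$ is the least number of finger moves in a generic regular homotopy from $S$ to $S'$. Both distances are finite; see~\cite{HK,JKRS}. A finger move creates two double points, so the rate $c_4=2g_4$ corresponds to $\dcw=\dst$. The analogous distances in the locally-flat category are denoted by $\dstt$ and $\dcwt$.

As for classical knots, double points can be traded for handles. This is the subject of work of Singh~\cite{Singh} and of Joseph-Klug-Ruppik-Schwartz~\cite{JKRS}. The latter authors prove that $\dst(S,U)\leq \dcw(S,U)+1$, where $U$ is the unknot. They also show that the two distances are not equal, by finding $2$-knots with $\dst(S,U)=1$ and $\dcw(S,U)=2$. Their obstruction rests on a Freiheitssatz for one-relator products, which limits it to excluding a single finger move. The Alexander module gives arbitrarily large lower bounds~\cite{Miyazaki,MP}, but it gives the same bound for both distances. To our knowledge, no pair of $2$-knots with $\dcw-\dst>1$ was known. We show that all values with $\dcw\geq\dst\geq 1$ occur.

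\begin{theorem}\label{thm:spheres}
Let $1\leq m\leq n$ be integers and let $0<\varepsilon<1$. There are ribbon $2$-knots $S$ and $S'$ with
\[\dst(S,S')=\dstt(S,S')=m\et \dcw(S,S')=\dcwt(S,S')=n.\]
Furthermore, for all $\ell\geq1$, the $\ell$-fold connected sums $S_\ell=\#^\ell S$ and $S'_\ell=\#^\ell S'$ satisfy
\begin{gather*}
\dst(S_\ell,S'_\ell)=\dstt(S_\ell,S'_\ell)=m\ell,\\
n\ell\geq\dcw(S_\ell,S'_\ell)\geq\dcwt(S_\ell,S'_\ell)\geq(n-\varepsilon)\ell.
\end{gather*}
\end{theorem}

The examples are explicit; see Section~\ref{sec:spheres}. The case $m=1$ has the following consequence.

\begin{corollary}
The Casson-Whitney distance between $2$-knots is not bounded above by any function of their stabilization distance, in either the smooth or the topological category.\qed
\end{corollary}

Both distances are also defined for two slice disks of a knot in $S^3$, with isotopies taken relative to the boundary. Puncturing the spheres of Theorem~\ref{thm:spheres} gives examples of such disks. However, these are knotted only locally, and for disks it is customary to allow connected sums with $2$-knots at no cost~\cite{JZ,MP}. Our second result shows that the gap is unbounded under this convention too.

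\begin{theorem}\label{thm:disks}
For every $n\geq1$, there is a knot in $S^3$ with smooth slice disks $D$ and $D'$ such that
\[\dst(D,D')=1\et\dcwt(D\#\Sigma,D'\#\Sigma')\geq n\]
for all locally-flat $2$-knots $\Sigma$ and $\Sigma'$.
\end{theorem}

We describe the idea behind the lower bounds. In the fundamental group of the complement, a $1$-handle makes two meridians equal, whereas a finger move only makes them commute. This observation is also the starting point of~\cite{JKRS}. In a metabelian quotient the two conditions are equivalent. We use a group $\Gamma$, built from a Heisenberg group over $\Z/9$, in which they are not. Whether two meridians commute in $\Gamma$ is decided by linear equations, but for them to be equal an alternating form must vanish as well. If this form has large rank, then a few linear equations cannot force it to vanish. Hence there is a relation that one $1$-handle imposes and that no small number of finger moves can impose. We make the difference between the two surfaces depend on this relation, and we detect it with twisted coefficients.

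The method has limits. It gives no lower bound on $c_4$, so we make no claim about the question of Feller and Park for classical knots. It also needs both $2$-knots to have large Alexander modules, so it leaves open the following special case; compare with~\cite{JKRS}.

\begin{question}
Is $\dcw(S,U)$ unbounded on the $2$-knots $S$ with $\dst(S,U)=1$?
\end{question}

\section{Lower bounds on $\dst$ and $\dcw$ from knot groups}\label{sec:bounds}

The \emph{group} of an oriented surface in $S^4$ or $B^4$ is the fundamental group of its complement. We write $[x,y]=xyx^{-1}y^{-1}$. Let $G$ be the group of a connected surface, and let $\mu\in G$ be a positive meridian. By the Seifert-van Kampen theorem, attaching an oriented $1$-handle adds one relation of the form $\mu=h\mu h^{-1}$ to $G$, and a finger move adds one relation of the form
\begin{equation}\label{eq:finger}
[\mu,h\mu h^{-1}]=1;
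\end{equation}
see~\cite{Boyle,Casson,JKRS}. We call~\eqref{eq:finger} a \emph{finger relation}. An ambient isotopy takes positive meridians to positive meridians, and these are all conjugate. This gives the following lemma.

\begin{lemma}\label{lem:quotient}
Let $S$ and $S'$ be $2$-knots with groups $G$ and $G'$. If $\dstt(S,S')\leq c$ or $\dcwt(S,S')\leq c$, then there are surjections
\[G\longrightarrow\oG\longleftarrow G'\]
that agree on the chosen meridians, each of which is given by adding $c$ relations. If $\dcwt(S,S')\leq c$, then all of these can be taken to be finger relations.\qed
\end{lemma}

For two slice disks of a knot $K$, we put the base point in $S^3$ and obtain such surjections that agree on $\pi_1(S^3\smallsetminus K)$.

\begin{warning}
Our distances count the total number of moves, as in~\cite{JKRS,MP}. The distances of~\cite{Singh,JZ} instead record the largest genus, or the largest number of double points, present at any one time. Our lower bounds do not apply to those. In the topological category, $1$-handles and finger moves are understood to be given by the standard local models, and $\dcwt$ is defined by finger moves on both surfaces, as in the first definition of $\dcw$.
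\end{warning}

Let $G$ be a group with a chosen element $\mu$, and let $V$ be a left $G$-module. We write
\[\Der(G;V)=\{d\colon G\to V\mid d(xy)=d(x)+x\,d(y)\text{ for all $x,y\in G$, and } d(\mu)=0\}.\]
Given a presentation of $G$, any choice of values on the generators extends to a derivation of the free group, and this descends to $G$ if and only if it vanishes on the relators. In particular, if $\oG$ arises from $G$ by adding $c$ relations and the action on $V$ factors through $\oG$, then evaluation on the new relators gives an exact sequence
\begin{equation}\label{eq:der}
0\longrightarrow\Der(\oG;V)\longrightarrow\Der(G;V)\longrightarrow V^c.
\end{equation}

All the groups $G$ and $\oG$ that we consider come with a homomorphism $\phi$ to $\Z$ with $\phi(\mu)=1$, namely the abelianization. We let $x\in G$ act on $\Z/9$ as multiplication by $2^{\phi(x)}$, and we call the elements of
\[\Col(G)=\Der(G;\Z/9)\]
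\emph{colorings}. Equivalently, a coloring is a homomorphism $x\mapsto(a(x),\phi(x))$ from $G$ to the metabelian group $\Z/9\rtimes\Z$ with $a(\mu)=0$.

\begin{lemma}\label{lem:free}
If $\Col(G)\cong(\Z/9)^N$ and $\oG$ arises from $G$ by adding $c$ relations in the kernel of $\phi$, then $\Col(\oG)$ contains a free $\Z/9$-module of rank at least $N-c$.
\end{lemma}
\begin{proof}
By~\eqref{eq:der}, $\Col(\oG)$ is the kernel of a $c\times N$ matrix over $\Z/9$. The Smith normal form of this matrix has at least $N-c$ zero columns.
\end{proof}

We now introduce the group $\Gamma$. Let $H$ be the set $(\Z/9)^3$ with the group law
\[(p,q,s)(p',q',s')=(p+p',\;q+q',\;s+s'+pq'-qp').\]
The element $z=(0,0,1)$ is central in $H$, and
\begin{equation}\label{eq:comm}
[(p,q,s),(p',q',s')]=z^{2(pq'-qp')}.
\end{equation}
We define $\Gamma=H\rtimes\langle t\rangle$, where $t$ has infinite order and acts by the automorphism
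\[t\,(p,q,s)\,t^{-1}=(2p,2q,4s).\]
The element $\zeta=z^3$ has order $3$. It is central in $\Gamma$, since $t\zeta t^{-1}=z^{12}=\zeta$. Moreover,
\begin{equation}\label{eq:zt}
z^stz^{-s}=z^{s-4s}t=\zeta^{-s}t.
\end{equation}
Two colorings $a,b\in\Col(G)$ define a homomorphism
\[G\longrightarrow\Gamma/\langle z\rangle=(\Z/9)^2\rtimes\langle t\rangle,\qquad x\longmapsto (a(x),b(x))\,t^{\phi(x)}.\]
A \emph{lift} of $(a,b)$ is a homomorphism $\rho\colon G\to\Gamma$ that induces this one and satisfies $\rho(\mu)=t$. The next lemma is the only place in our lower bounds where finger moves and $1$-handles behave differently.

\begin{lemma}\label{lem:lift}
Let $\oG$ arise from $G$ by adding finger relations, and let $a,b\in\Col(\oG)\subset\Col(G)$. Then every lift $\rho\colon G\to\Gamma$ of $(a,b)$ factors through $\oG$.
\end{lemma}
\begin{proof}
Let $[\mu,h\mu h^{-1}]$ be one of the new relators, and write $\rho(h)=(p,q,s)\,t^i$. The image of $\rho(h\mu h^{-1})$ in $\Gamma/\langle z\rangle$ is $(-p,-q)\,t$. It commutes with $t$, because $a$ and $b$ are colorings of $\oG$. Hence $(-2p,-2q)=(-p,-q)$, that is, $p=q=0$. By~\eqref{eq:zt}, we get $\rho(h\mu h^{-1})=\zeta^{-s}t$. This element commutes with $t$ in $\Gamma$, since $\zeta$ is central.
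\end{proof}

Our examples are built on the group
\[B_k=\langle\mu,x_1,\dots,x_{2k}\mid \mu x_i\mu^{-1}=x_i^2\text{ for all }i\rangle\]
and its element
\[g=[x_1,x_{k+1}][x_2,x_{k+2}]\cdots[x_k,x_{2k}].\]
The relations of $B_k$ impose no condition on a coloring, so $a\mapsto(a(x_i))_i$ identifies $\Col(B_k)$ with $(\Z/9)^{2k}$. Reducing modulo $3$ and applying the standard symplectic form of $\F_3^{2k}$, we define
\[\omega(a,b)=\sum_{i=1}^k\big(a(x_i)b(x_{k+i})-b(x_i)a(x_{k+i})\big)\in\F_3.\]

\begin{lemma}\label{lem:Bk}
Every pair $a,b\in\Col(B_k)$ has a lift $\rho\colon B_k\to\Gamma$ with
\[\rho(g\mu g^{-1})=\zeta^{\omega(a,b)}t.\]
\end{lemma}
\begin{proof}
Set $\rho(\mu)=t$ and $\rho(x_i)=(a(x_i),b(x_i),0)$. The relations hold since
\[t(p,q,0)t^{-1}=(2p,2q,0)=(p,q,0)^2.\]
By~\eqref{eq:comm}, we have $\rho(g)=z^s$ with $s\equiv2\omega(a,b)\equiv-\omega(a,b)$ modulo $3$. Now apply~\eqref{eq:zt}.
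\end{proof}

We also need to know that $\omega$ does not vanish on large submodules. For $1\leq \alpha\leq\ell$, let $\omega_\alpha$ denote the form on $\Col(B_k)^\ell$ given by $\omega$ on the $\alpha$-th summand.

\begin{lemma}\label{lem:linear}
Let $k,\ell,e\geq1$, and let $L\subset\Col(B_k)^\ell$ be a free $\Z/9$-submodule of rank at least $k\ell+e$. Then there are $a,b\in L$ such that $\omega_\alpha(a,b)=1$ for at least $e/(4k)$ indices $\alpha$. In particular, this holds for at least one index.
\end{lemma}
\begin{proof}
An element of $L$ that vanishes modulo $3$ is annihilated by $3$, and so it lies in $3L$ because $L$ is free. Thus the reduction $\overline L\subset(\F_3^{2k})^\ell$ has dimension at least $k\ell+e$.

Let $\ell'$ be the number of indices $\alpha$ for which $\omega_\alpha$ is not identically zero on $\overline L$. For each of the other indices, the projection of $\overline L$ to the corresponding summand is isotropic and so has dimension at most $k$. Therefore
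\[k\ell+e\leq\dim\overline L\leq 2k\ell'+k(\ell-\ell'),\]
which gives $\ell'\geq e/k$.

Choose $a,b\in\overline L$ independently and uniformly at random. The radical of a non-zero alternating form has codimension at least $2$, so such a form takes the value $1$ on $(a,b)$ with probability at least $\frac89\cdot\frac13>\frac14$. Hence the expected number of indices with $\omega_\alpha(a,b)=1$ is at least $\ell'/4$, and some pair attains this bound.
\end{proof}

Finally, we fix the twisted coefficients. The subgroup $\langle t,\zeta\rangle\cong\Z\times\Z/3$ has index $243$ in $\Gamma$. Since $4^3=1$ in $\F_7$, it has a character to $\F_7^\times$ with $t\mapsto3$ and $\zeta\mapsto4$. From now on, $V$ denotes the representation of $\Gamma$ over $\F_7$ induced from this character. It contains a non-zero vector $v$ such that
\begin{equation}\label{eq:V}
tv=3v,\qquad \zeta v=4v,\et\dim_{\F_7}V=243.
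\end{equation}

\section{Theorem~\ref{thm:spheres} via ribbon presentations and derivations}\label{sec:spheres}

We first describe the $2$-knots. Given $m$, $n$, and $\varepsilon$ as in Theorem~\ref{thm:spheres}, set $k=n-m$ and fix an integer
\begin{equation}\label{eq:M}
M\geq 3000\,n^2/\varepsilon.
\end{equation}
Take a trivial link of oriented $2$-spheres in $S^4$ whose group is free on the meridians
\[\mu,\quad y_1,\dots,y_{2k+m},\quad u_1,\dots,u_M.\]
For a generator $y\neq\mu$ and a word $w$ in the generators, the \emph{handle $(y;w)$} is an oriented $1$-handle from the sphere of $y$ to the sphere of $\mu$ whose core represents $w$. Attaching it adds the relation $y=w\mu w^{-1}$. We will use the following standard fact; see~\cite{Boyle,HK}.

\begin{itemize}
\item[($*$)] The isotopy class of the result of attaching $(y;w)$ to a surface $F$ depends only on the double coset $\langle y\rangle w\langle\mu\rangle$ in the group of $F$.
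\end{itemize}

Here $F$ may be disconnected or immersed, and it may already contain other handles. Indeed, two cores in the same double coset are homotopic in the complement of $F$, and hence isotopic by general position. The oriented handle with a given core is unique up to isotopy, because the space of oriented $2$-planes in $\mathbb{R}^3$ is simply connected.

Define the words
\[x_i=y_i\mu^{-1},\qquad g=\prod_{i=1}^k[x_i,x_{k+i}],\et r=x_{2k+1}^2\,\mu\, x_{2k+1}^{-1}\,\mu^{-1},\]
where $g=1$ if $k=0$. We obtain $S$ and $S'$ from the trivial link by attaching the following handles.
\[
\begin{array}{l|c|c}
 & S & S'\\ \hline
1\leq i\leq 2k & (y_i;x_i^{-1}) & (y_i;x_i^{-1})\\
2k<i\leq 2k+m & (y_i;x_i^{-1}) & (y_i;g)\\
1\leq j\leq M & (u_j;1) & (u_j;[r,u_j])
\end{array}
\]
In both cases, every other sphere is joined to the sphere of $\mu$ by exactly one handle. Thus $S$ and $S'$ are ribbon $2$-knots.

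The handle $(y_i;x_i^{-1})$ gives the relation $x_i\mu=x_i^{-1}\mu x_i$, or equivalently $\mu x_i\mu^{-1}=x_i^2$. For $i=2k+1$ this is the relation $r=1$. So the groups of $S$ and $S'$ are
\begin{align*}
G&=\langle\mu,x_1,\dots,x_{2k+m}\mid\mu x_i\mu^{-1}=x_i^2\rangle,\\
G'&=\big\langle B_k,\,y_{2k+1},\dots,y_{2k+m},\,u_1,\dots,u_M\ \big|\ y_i=g\mu g^{-1},\ u_j=[r,u_j]\,\mu\,[r,u_j]^{-1}\big\rangle.
\end{align*}
The groups $G_\ell$ and $G'_\ell$ of $S_\ell$ and $S'_\ell$ are the free products of $\ell$ copies of $G$ and $G'$, respectively, amalgamated over $\langle\mu\rangle$.

Clearly $\Col(G)\cong(\Z/9)^{2k+m}$. A coloring of $G'$, viewed as a homomorphism to $\Z/9\rtimes\Z$, maps $x_1,\dots,x_{2k}$ into the abelian subgroup $\Z/9$. Therefore it kills $g$, hence $x_i$ for $i>2k$, and hence $r$. So it sends $y_{2k+1},\dots,y_{2k+m}$ and all the $u_j$ to the image of $\mu$. Conversely, this rule extends every coloring of $B_k$ to $G'$. We conclude that
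\begin{equation}\label{eq:col}
\Col(G_\ell)\cong(\Z/9)^{(2k+m)\ell}\et\Col(G'_\ell)=\Col(B_k)^\ell\cong(\Z/9)^{2k\ell}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:spheres}}
We prove the theorem assuming the following proposition, whose proof takes up the next subsection.

\begin{proposition}\label{prop:count}
If $k\geq1$, then $\dcwt(S_\ell,S'_\ell)\geq(n-\varepsilon)\ell$ for all $\ell\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
First we show that $\dst(S,S')\leq m$. For $2k<i\leq 2k+m$, attach the handle $(y_i;g)$ to $S$ and the handle $(y_i;x_i^{-1})$ to $S'$. The two resulting surfaces have the same handles, except for those on the spheres of the $u_j$. Both contain the handle $(y_{2k+1};x_{2k+1}^{-1})$, which imposes $r=1$ and hence $[r,u_j]=1$. By~($*$), we can replace the handles $(u_j;[r,u_j])$ by $(u_j;1)$, one at a time. So the two surfaces are isotopic.

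Next we show that $\dcw(S,S')\leq n$. On both $S$ and $S'$, and for each of the $n$ indices $k<i\leq2k+m$, perform a finger move from the sphere of $y_i$ to the sphere of $\mu$ along an arc representing the trivial word. These arcs can be taken disjoint from the handles. So both immersed spheres arise by attaching the handles in the table to one and the same immersed union of spheres, in whose group $[y_i,\mu]=1$ for $i>k$. We now apply~($*$) three times.
\begin{enumerate}
\item For $i>k$ we have $x_i^{-1}=\mu y_i^{-1}=y_i^{-1}\mu\in\langle y_i\rangle\langle\mu\rangle$. So each handle $(y_i;x_i^{-1})$ with $i>k$ can be replaced by $(y_i;1)$.
\item The handles $(y_i;1)$ with $k<i\leq2k$ impose $x_i=1$, and hence $g=1$. So each handle $(y_i;g)$ can be replaced by $(y_i;1)$.
\item The handle $(y_{2k+1};1)$ imposes $r=1$. So each handle $(u_j;[r,u_j])$ can be replaced by $(u_j;1)$.
\end{enumerate}
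After these isotopies the two immersed spheres agree.

Performing these moves in each summand gives $\dst(S_\ell,S'_\ell)\leq m\ell$ and $\dcw(S_\ell,S'_\ell)\leq n\ell$.

For the lower bounds, let $c$ be either $\dstt(S_\ell,S'_\ell)$ or $\dcwt(S_\ell,S'_\ell)$, and let $\oG$ be a common quotient of $G_\ell$ and $G'_\ell$ as in Lemma~\ref{lem:quotient}. By Lemma~\ref{lem:free} and~\eqref{eq:col},
\[9^{(2k+m)\ell-c}\leq|\Col(\oG)|\leq|\Col(G'_\ell)|=9^{2k\ell},\]
so $c\geq m\ell$. This proves the claims about $\dst$ and $\dstt$. If $k=0$, it also proves those about $\dcw$ and $\dcwt$. If $k\geq 1$, the remaining inequality for connected sums is Proposition~\ref{prop:count}. For $\ell=1$ it gives $\dcwt(S,S')\geq n$, since $\varepsilon<1$ and the distance is an integer.
\end{proof}

\subsection{Counting derivations}
The group $G_\ell$ has few generators compared to $M\ell$. We show that, after fewer than $(n-\varepsilon)\ell$ finger moves, a common quotient would have too many derivations for a group with so few generators.

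\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $c=\dcwt(S_\ell,S'_\ell)$ and $e=n\ell-c$. We have to show that $e\leq\varepsilon\ell$, so we may assume that $e\geq1$. Let $\oG$ be a common quotient of $G_\ell$ and $G'_\ell$ obtained from each by adding $c$ finger relations.

By Lemma~\ref{lem:free} applied to $G_\ell$, the module $\Col(\oG)$ contains a free submodule of rank at least
\[(2k+m)\ell-c=k\ell+e.\]
We view $\Col(\oG)$ as a submodule of $\Col(G'_\ell)=\Col(B_k)^\ell$. By Lemma~\ref{lem:linear}, there are $a,b\in\Col(\oG)$ for which the set
\[A=\{\alpha\mid\omega_\alpha(a,b)=1\}\]
has at least $e/(4k)$ elements.

We construct a lift $\rho\colon G'_\ell\to\Gamma$ of $(a,b)$. On the $\alpha$-th copy of $G'$, define $\rho$ on $B_k$ by Lemma~\ref{lem:Bk}, and set
\[\rho(y_i)=\zeta^{\omega_\alpha(a,b)}t\quad\text{for }i>2k\et\rho(u_j)=t\quad\text{for all }j.\]
The relations $y_i=g\mu g^{-1}$ hold by Lemma~\ref{lem:Bk}. Furthermore, $\rho(x_{2k+1})=\zeta^{\omega_\alpha(a,b)}$ is central, so
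\begin{equation}\label{eq:r}
\rho(r)=\zeta^{\omega_\alpha(a,b)}\et\rho([r,u_j])=1.
\end{equation}
Hence the relations for the $u_j$ hold as well. By the description of the colorings of $G'$ that precedes~\eqref{eq:col}, $\rho$ is a lift of $(a,b)$. By Lemma~\ref{lem:lift}, it factors through $\oG$. In this way $V$ becomes a module over $G'_\ell$ and over $\oG$.

Fix $\alpha\in A$ and $1\leq j\leq M$, and work in the $\alpha$-th copy of $G'$. Let $d$ be the derivation of the free group on the generators of $G'_\ell$ that sends this generator $u_j$ to $v$ and all other generators to $0$. We claim that $d$ descends to $G'_\ell$. The only relation involving $u_j$ is $u_j=w\mu w^{-1}$, where $w=[r,u_j]$. Since $d(r)=0$, equations~\eqref{eq:r} and~\eqref{eq:V} give
\[d(w)=\rho(r)v-\rho(w)v=(\zeta-1)v=3v.\]
Therefore, calculating over $\F_7$,
\[d(w\mu w^{-1})=\big(1-\rho(w\mu w^{-1})\big)\,d(w)=(1-t)\,3v=-6v=v=d(u_j),\]
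which proves the claim.

The $M|A|$ derivations obtained in this way are linearly independent. So~\eqref{eq:der} yields
\[\dim\Der(\oG;V)\geq M|A|-243\,c.\]
On the other hand, $\oG$ is a quotient of $G_\ell$, so it is generated by $\mu$ and $(2k+m)\ell$ further elements. Hence
\[\dim\Der(\oG;V)\leq243\,(2k+m)\ell.\]
Using $c\leq n\ell$ and $2k+m\leq2n$, we find $M|A|\leq729\,n\ell$. Together with~\eqref{eq:M}, this gives
\[e\leq4k|A|\leq\frac{2916\,n^2\ell}{M}\leq\varepsilon\ell.\qedhere\]
\end{proof}

\section{Theorem~\ref{thm:disks} via satellite disks}\label{sec:disks}

The disks in Theorem~\ref{thm:disks} are satellites with the same pattern and different companion disks. Miller and Powell used satellite disks and twisted homology to obtain large stabilization distances~\cite{MP}. We borrow that construction, but we choose a pattern for which one stabilization erases the companion.

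We begin with the pattern. Let $E\subset B^4$ be an oriented ribbon disk with group $B_n$ and meridian $\mu$; for instance, take the boundary connected sum of $2n$ suitably oriented copies of a standard ribbon disk for the stevedore knot. Let $R=\partial E$. Since $E$ is ribbon, $\pi_1(S^3\smallsetminus R)\to B_n$ is surjective. Join two meridian disks of $R$ by a thin band along an arc that represents $g\in B_n$. We twist the band so that the resulting disk $\delta\subset S^3$ meets $R$ in two points of opposite sign. Then $\eta=\partial\delta$ is an unknot and, when suitably based, it satisfies
\begin{equation}\label{eq:eta}
\eta=g\mu g^{-1}\mu^{-1}\in B_n.
\end{equation}
We identify $B^4$ with $D^2\times D^2$ so that $D^2\times\partial D^2$ is a thin neighborhood of $\eta$, and so that the rest of $\delta$ is a fiber $\{p_0\}\times D^2$ with $p_0\in\partial D^2$. In particular, $R\subset\partial D^2\times D^2$.

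Next we choose the companions. The knot $9_{46}$ bounds two ribbon disks whose Alexander modules are $\Z[t^{\pm1}]/(2t-1)$ and $\Z[t^{\pm1}]/(t-2)$; see e.g.~\cite{MP}. Set $N=243\,n$ and $J=\#^N9_{46}$. Let $\Delta$ and $\Delta'$ be the slice disks for $J$ obtained by summing $N$ copies of the first and the second disk, respectively. Write $Y$ for the group of $J$, and $P$ and $P'$ for the groups of $\Delta$ and $\Delta'$. Since the disks are ribbon, the maps $Y\to P$ and $Y\to P'$ are surjective.

We take a meridian $\nu$ of $J$ as the chosen element of these three groups, and we let them act on $\F_7$ through the abelianization, with $\nu$ acting by $4$. The derivations vanishing on $\nu$ then correspond to the module homomorphisms from the Alexander module to $\F_7$. Since $2\cdot4-1=0$ and $4-2\neq0$ in $\F_7$, we have
\begin{equation}\label{eq:P}
\dim\Der(P;\F_7)=N\et\Der(P';\F_7)=0.
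\end{equation}

Both $\Delta$ and $\Delta'$ induce the Seifert framing on $J$. So, after arranging that they agree near $J$, they have tubular neighborhoods $f,f'\colon D^2\times D^2\to B^4$, with zero sections $D^2\times\{0\}$, that agree near $\partial D^2\times D^2$. We define
\[D=f(E)\et D'=f'(E).\]
These are smooth slice disks for the knot $K=f(R)=f'(R)$. We orient $J$ so that $\eta$ corresponds to $\nu$, and we take the base point on the torus $f(\partial D^2\times\partial D^2)$. By the Seifert-van Kampen theorem, the groups of $D$ and $D'$ are
\[B_n*_{\eta=\nu}P\et B_n*_{\eta=\nu}P'.\]

\begin{lemma}\label{lem:onetube}
The disks $D$ and $D'$ satisfy $\dst(D,D')\leq1$.
\end{lemma}
\begin{proof}
Choose an interior point $p\in D^2$ close to $p_0$. The fiber $\{p\}\times D^2$ meets $E$ transversely in two points of opposite sign. After a small isotopy, the part of $E$ over a neighborhood of a small disk $C$ around $p$ consists of two horizontal sheets, at $q_+,q_-\in D^2$. If $\gamma\subset D^2$ is an arc from $q_+$ to $q_-$, then $C\times\gamma$ is an oriented $1$-handle for $E$. Attaching it replaces $C\times\{q_+,q_-\}$ by $\partial C\times\gamma$. The resulting surface $F$ lies over the annulus $D^2\smallsetminus\operatorname{int}C$.

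An isotopy of $D^2$ that is fixed near $\partial D^2$ moves this annulus into any given collar of $\partial D^2$. Hence $F$ is isotopic in $D^2\times D^2$, relative to its boundary, to a surface $F_1$ on which $f$ and $f'$ agree. So $f(F)$ and $f'(F)$ are both isotopic to $f(F_1)=f'(F_1)$, relative to the boundary. These two surfaces arise from $D$ and $D'$ by attaching one $1$-handle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
By Lemma~\ref{lem:onetube}, it suffices to prove the lower bound on $\dcwt$, since that bound also shows that $D$ and $D'$ are not isotopic. Suppose that
\[c=\dcwt(D\#\Sigma,D'\#\Sigma')<n.\]
The group of $D\#\Sigma$ is
\[G=Q*_{\langle\mu\rangle}B_n*_{\eta=\nu}P,\]
where $Q$ is the group of $\Sigma$. By the version of Lemma~\ref{lem:quotient} for disks, adding $c$ finger relations to $G$ gives a group $\oG$ that is also a quotient of the group of $D'\#\Sigma'$, compatibly with the maps from $\pi_1(S^3\smallsetminus K)$. The exterior of $J$ lies in $S^3\smallsetminus K$. It follows that
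\begin{equation}\label{eq:factors}
\text{the composite }Y\to P\to\oG\text{ factors through }Y\to P'.
\end{equation}

Every coloring of $B_n$ vanishes on $\eta$, and $\phi(\eta)=0$. So it extends to a coloring of $G$ that vanishes on $Q$ and on $P$. This identifies $\Col(B_n)\cong(\Z/9)^{2n}$ with a submodule of $\Col(G)$. The colorings in this submodule that descend to $\oG$ are the solutions of $c$ linear equations. As in Lemma~\ref{lem:free}, they contain a free submodule of rank at least $2n-c\geq n+1$. By Lemma~\ref{lem:linear} with $k=n$ and $\ell=e=1$, two of these colorings $a$ and $b$ satisfy $\omega(a,b)=1$.

Let $\rho\colon B_n\to\Gamma$ be the lift from Lemma~\ref{lem:Bk}. By~\eqref{eq:eta}, we have $\rho(\eta)=\zeta$. We extend $\rho$ to $G$ by mapping $Q$ and $P$ through their abelianizations, with $\mu\mapsto t$ and $\nu\mapsto\zeta$. The result is a lift of $(a,b)$, so it factors through $\oG$ by Lemma~\ref{lem:lift}.

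By~\eqref{eq:V}, the group $P$ preserves the line $\F_7v\subset V$, and $\nu$ acts on it by $4$. Thus each $d\in\Der(P;\F_7)$ defines an element $\widetilde d\in\Der(G;V)$ that equals $d\cdot v$ on $P$ and vanishes on $Q$ and on $B_n$. This is well defined on the amalgamated product because $d(\nu)=0$. We have $N>243\,c$. So, by~\eqref{eq:der} and~\eqref{eq:P}, there is a non-zero $d$ for which $\widetilde d$ descends to $\oG$.

Since $Y\to P$ is surjective, the pullback of $d$ to $Y$ is non-zero. By~\eqref{eq:factors}, this pullback vanishes on the kernel of the surjection $Y\to P'$. It therefore descends to a non-zero element of $\Der(P';\F_7)$, which contradicts~\eqref{eq:P}.
\end{proof}

\end{document}
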